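\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\induce}[2]{#1\langle #2\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{subproof}{\par\noindent{\it Proof}.\ }{\hfill$\lozenge$\par\medskip}

\begin{document}

\title{Hamiltonian cycles in digraphs whose connectivity is almost linear in the independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\bf independence number} $\alpha$ of a digraph is the largest size of a set of vertices spanning no arc. An undirected graph whose connectivity is at least its independence number is hamiltonian. For digraphs it was shown only recently that connectivity $O(\alpha^{10}\log^3\alpha)$ suffices. We prove that connectivity $O(\alpha\log^*n)$ suffices, where $n$ is the order and $\log^*$ is the iterated logarithm. In fact $n$ may be replaced by the largest order of an acyclic induced subdigraph. The bound is optimal up to the factor $\log^*$. We also prove that connectivity $O(\theta)$ suffices when the vertex set is covered by $\theta$ semicomplete subdigraphs. This gives a bound linear in $\alpha$ for all digraphs whose underlying graph is perfect. In both results, an additional $O(r)$ in the connectivity allows us to prescribe or forbid $r$ arcs.

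\noindent{\bf Keywords:} Hamiltonian cycle, Connectivity, Independence number, Chv\'atal--Erd\H{o}s condition, Semicomplete digraph.
\end{abstract}

\section{Introduction}

A set of vertices of a digraph $D$ is {\bf independent} if it spans no arc, and $\alpha(D)$ denotes the largest size of such a set. The digraphs with $\alpha(D)=1$ are the {\bf semicomplete} ones. The following two classical theorems derive a hamiltonian cycle from connectivity and independence alone.

\begin{theorem}[Camion~\cite{Camion}]
A semicomplete digraph of order at least $2$ is hamiltonian as soon as it is strong.
\end{theorem}

\begin{theorem}[Chv\'atal and Erd\H{o}s~\cite{CE}]
An undirected graph of order at least $3$ is hamiltonian if its connectivity is at least its independence number.
\end{theorem}

In tournaments, higher connectivity gives hamiltonian cycles containing or avoiding given arcs (Thomassen~\cite{Thomassen}, Fraisse and Thomassen~\cite{FT}). Bang-Jensen, Havet and Yeo~\cite{BHY} proved analogues of these results in which hamiltonian cycles are replaced by spanning eulerian subdigraphs and connectivity by arc-connectivity. Deleting arcs from a semicomplete digraph produces a digraph of small independence number, so their work leads to the question of a Chv\'atal--Erd\H{o}s theorem for digraphs.

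The arc version of this question is now settled. Chen and Lin~\cite{CL} proved the conjecture of Bang-Jensen and Thomass\'e that every $\alpha(D)$-arc-strong digraph $D$ has a spanning eulerian subdigraph, and they also settled the two conjectures of~\cite{BHY} on spanning eulerian subdigraphs.

The vertex version goes back to Jackson and Ordaz~\cite{JO}. Let $\alpha_1(D)$ (resp.\ $\alpha_2(D)$) be the largest order of an induced subdigraph with no cycle (resp.\ no $2$-cycle), so that $\alpha\le\alpha_1\le\alpha_2$. Jackson~\cite{Jackson} showed that connectivity large in terms of $\alpha_2$ forces a hamiltonian cycle. After work of Ai and Shi~\cite{AS} and of Li and Ning~\cite{LN}, a linear bound was obtained by Ai, Hao and Shi~\cite{AHS}. These results say nothing about digraphs without $2$-cycles, where $\alpha_2$ is the order. For $\alpha$ itself, the existence of any bound was established only recently.

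\begin{theorem}[Zhou and Gao~\cite{ZG}]\label{thm:ZG}
Every digraph with independence number at most $a$ and connectivity at least $\lceil 10^{16}a^{10}\log^3(a+1)\rceil$ is hamiltonian.
\end{theorem}

We show that an almost linear bound holds. Let $\kappa(D)$ be the connectivity of $D$, and let $\log^*x$ be the least positive integer $j$ such that applying $\log_2$ to $x$ successively $j$ times gives a number at most $1$. A {\bf linear forest} is a set of arcs forming vertex-disjoint paths.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. Let $D$ be a digraph, let $M$ be a linear forest in $D$, let $M'$ be a set of arcs disjoint from $M$, and let $r=|M|+|M'|$. If
\[
\kappa(D)\ge C\bigl(\alpha(D)\log^*\alpha_1(D)+r\bigr),
\]
then $D$ has a hamiltonian cycle containing $M$ and avoiding $M'$.
\end{theorem}

In particular, a digraph of order $n$ is hamiltonian if it is $C\alpha\log^*n$-strong. Let $\theta(D)$ be the least number of semicomplete subdigraphs covering $V(D)$. For this parameter no extra factor is needed.

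\begin{theorem}\label{thm:theta}
There is a constant $C$ such that the conclusion of Theorem~\ref{thm:main} holds whenever $\kappa(D)\ge C(\theta(D)+r)$.
\end{theorem}

If the underlying graph of $D$ is perfect, then $\theta(D)=\alpha(D)$~\cite{Lovasz}. This is the case for semicomplete multipartite, quasi-transitive and split digraphs. Adding an arc $yx$ increases none of $\alpha$, $\alpha_1$, $\theta$, so prescribing this arc gives the following.

\begin{corollary}
There is a constant $C$ such that a digraph $D$ is hamiltonian-connected if $\kappa(D)\ge C\alpha(D)\log^*\alpha_1(D)$, or if its underlying graph is perfect and $\kappa(D)\ge C\alpha(D)$.
\end{corollary}

The complete bipartite digraph with parts of sizes $a-1$ and $a$ is $(a-1)$-strong and not hamiltonian, and it has $\alpha=\alpha_1=\theta=a$. Also, $M'$ may consist of all arcs leaving one vertex. Hence Theorem~\ref{thm:theta} is best possible up to the constant, and Theorem~\ref{thm:main} up to the factor $\log^*\alpha_1$.

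We have not been able to remove this factor, so Theorem~\ref{thm:main} is not a bound in terms of $\alpha$ alone. It improves on Theorem~\ref{thm:ZG} unless $D$ has an acyclic set whose size is a tower of twos of height $\Omega(\alpha^9)$. The following remains open.

\begin{conjecture}
There is a constant $C$ such that every digraph $D$ with $\kappa(D)\ge C\alpha(D)$ is hamiltonian.
\end{conjecture}

The proof runs as follows. In Section~\ref{sec:link} we combine the theorems of Menger and Gallai--Milgram to find a spanning linkage whenever its terminal vertices absorb all independent sets in the sense of Hall's condition. Path partitions with prescribed initial vertices were studied in this setting by Bessy~\cite{Bessy}. In Section~\ref{sec:frame} we build a structure of linear size which merges the resulting cycles. As in~\cite{ZG}, it is made of short paths, and it is grown like the connected dominating sets of Duchet and Meyniel~\cite{DM}.

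A small set of terminal vertices with the required absorbing property need not exist. In Section~\ref{sec:res} we simulate one with a large set covered by few paths. The mechanism is a directed form of P\'osa's rotations~\cite{Posa}; a similar device is used for tournaments by Pokrovskiy~\cite{Pok}. The large set must not destroy the connectivity. We choose it at random, and in Section~\ref{sec:random} we control its effect by encoding small separations in the manner of Kleitman and Winston~\cite{KW}. Sections~\ref{sec:construct} and~\ref{sec:order} complete the proofs. We make no attempt to optimize constants.

\section{Terminology and preliminaries}

Undefined terms are as in~\cite{BJG}. Digraphs may have $2$-cycles but have no loops or parallel arcs. Paths and cycles are directed, and a path may consist of one vertex. The subdigraph induced by $X$ is $\induce{D}{X}$. We write $N^+(X)$ for the set of vertices outside $X$ with an in-neighbour in $X$, and $N^+[v]=N^+(v)\cup\{v\}$. The sets $N^-(X)$ and $N^-[v]$ are defined symmetrically. For a function $p$ on vertices, $p(X)=\sum_{v\in X}p(v)$. A {\bf path partition} is a family of disjoint paths covering all vertices.

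A {\bf separation} of $D=(V,A)$ is a partition $(W,Z,X)$ of $V$ such that $W$ and $X$ are non-empty and no arc goes from $W$ to $X$. Our theorems are trivial for {\bf complete} digraphs, that is, those containing all possible arcs. So the digraph called $D$ is always assumed to have a separation. For $F\subseteq V$ let
\[
\mu(F)=\min\{|Z\setminus F| : (W,Z,X)\text{ is a separation of }D\}.
\]
Thus $\mu(\emptyset)=\kappa(D)$ and $\mu(F\cup F')\ge\mu(F)-|F'|$. The function $\mu$ always refers to $D$.

\begin{lemma}\label{lem:mu}
If $\mu(F)>s$, then $D-F$ is $s$-strong, and every vertex of $D$ has at least $s$ out-neighbours and at least $s$ in-neighbours outside $F$.
\end{lemma}
\begin{proof}
We have $|V\setminus F|\ge\mu(F)>s$, and a separation of $D-F$ extends to one of $D$ by adding $F$ to its middle set. A vertex $v$ either dominates all other vertices or gives a separation $(\{v\},N^+(v),V\setminus N^+[v])$. In-neighbours are treated in the same way.
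\end{proof}

We use the Gallai--Milgram theorem in the following well-known form.

\begin{lemma}[Gallai and Milgram~\cite{GM}]\label{lem:GM}
Let $\mathcal P$ be a path partition of a digraph $H$ with more than $\alpha(H)$ paths. Then $H$ has a path partition with $|\mathcal P|-1$ paths whose initial vertices are initial vertices of $\mathcal P$ and whose terminal vertices are terminal vertices of $\mathcal P$.
\end{lemma}
\begin{proof}
Some terminal vertex $u$ dominates another one, $v$. If $v$ is a path by itself, add the arc $uv$. Otherwise delete $v$ and apply induction. Then append $v$ to its former predecessor if that vertex is still terminal, and to $u$ if it is not.
\end{proof}

The next lemma is a weighted form of Tur\'an's theorem. Both it and Lemma~\ref{lem:anchor} also hold with all arcs reversed.

\begin{lemma}\label{lem:turan}
Let $\alpha(H)\le a$ and let $p$ be a non-negative function on $V(H)$. If $p(N^+[v])\le\delta$ for every vertex $v$, then $p(V(H))\le 2a\delta$.
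\end{lemma}
\begin{proof}
Let $U$ be a set of positive weight. The sums $\sum_{v\in U}p(v)p(N^+[v]\cap U)$ and $\sum_{v\in U}p(v)p(N^-[v]\cap U)$ are equal, so both are at most $\delta p(U)$. Hence some $v\in U$, together with its neighbours in $U$, has weight at most $2\delta$. Select $v$, delete it and its neighbours, and repeat. The selected vertices are independent, so there are at most $a$ steps.
\end{proof}

\begin{lemma}\label{lem:anchor}
Let $\alpha(H)\le a$ and $s\ge0$. Some set of at most $2a(s+1)$ vertices meets every non-empty set $X$ with $|N^-(X)|\le s$.
\end{lemma}
\begin{proof}
Let $R$ be a minimal set meeting all these sets. Each $v\in R$ is the only vertex of $R$ in one of them, so $v$ has at most $s$ in-neighbours in $R$. Apply Lemma~\ref{lem:turan} to $\induce{H}{R}$ with unit weights.
\end{proof}

\section{Spanning linkages}\label{sec:link}

\begin{lemma}\label{lem:link}
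Let $H$ be a digraph whose vertex set is partitioned into $S$, $U$, $T$ with $|S|=|T|=k\ge1$, such that no arc has its head in $S$ or its tail in $T$. Assume that
\begin{itemize}
\item[(i)] $\alpha(H-S)\le k$, and
\item[(ii)] for every $h\in U\cup T$ there are $(s,h)$-paths $L_s$, $s\in S$, which are pairwise disjoint apart from $h$.
\end{itemize}
Then $H$ has a path partition consisting of $k$ paths from $S$ to $T$.
\end{lemma}
\begin{proof}
In any path partition the vertices of $S$ are initial and those of $T$ are terminal. So it suffices to show that a minimum path partition has $k$ paths. Suppose not. Then some $h\notin S$ is an initial vertex of a minimum path partition. Fix paths $L_s$ as in (ii).

Given a path partition, let $P_s$ be its path starting at $s\in S$. Let $Q_s$ be the longest common initial segment of $P_s$ and $L_s$, and let $u_s$ be the last vertex of $Q_s$. Call a minimum path partition in which $h$ is initial {\bf optimal} if, among all such partitions, it maximizes the total length of the $Q_s$.

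\begin{claim}\label{cl:opt}
In an optimal partition, $P_s\ne Q_s$ for all $s\in S$.
\end{claim}
\begin{subproof}
Suppose that $P_s=Q_s$. Since $h$ is initial, $u_s\neq h$. Let $w$ be the successor of $u_s$ on $L_s$; it is not on $P_s$. If $w$ is an initial vertex, then adding $u_sw$ reduces the number of paths. Otherwise $w\ne h$, so $w$ lies on none of the segments $Q_{s'}$. Replace the arc entering $w$ by $u_sw$. This keeps the set of initial vertices, lengthens $Q_s$ and shortens no $Q_{s'}$, a contradiction.
\end{subproof}

Take an optimal partition. Apply Lemma~\ref{lem:GM} to the $k$ non-empty paths $P_s-V(Q_s)$ and the path starting at $h$. Their vertices are repartitioned into $k$ paths, and exactly one of the $k+1$ initial vertices is lost. For every $s$ such that the first vertex of $P_s-V(Q_s)$ is still initial, attach it to $u_s$ again. If $h$ was lost, we obtain a partition with fewer paths. Otherwise we obtain an optimal partition in which $P_s=Q_s$ for some $s$, contrary to Claim~\ref{cl:opt}.
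\end{proof}

\section{Merging cycles}\label{sec:frame}

A {\bf switch} is a pair $\{uv,u'v'\}$ of disjoint arcs such that $uv'$ and $u'v$ are also arcs. A {\bf frame} is a family of disjoint paths together with a set of switches formed by their arcs, no arc being in two of these switches. Join two of the paths if one of the switches has an arc in each. The components of the resulting graph are the {\bf blocks} of the frame, and the frame is {\bf connected} if it has one block. Adding an arc from a terminal vertex in one block to an initial vertex in another gives a frame in which these two blocks are united.

\begin{lemma}\label{lem:merge}
Suppose that a cycle factor of $D$ contains a connected frame, and that each of its cycles contains a path of the frame. Then $D$ has a hamiltonian cycle containing all arcs of the factor which are not in the frame.
\end{lemma}
\begin{proof}
As long as there are two cycles, some switch $\{uv,u'v'\}$ of the frame joins two paths whose vertex sets lie in different cycles. We only ever unite cycles, so this switch has not been used and its arcs are present. Replacing them by $uv'$ and $u'v$ unites the two cycles.
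\end{proof}

\begin{lemma}\label{lem:frame}
Let $\alpha(D)\le a$ and $E\subseteq F\subseteq V(D)$ with $|E|=k\ge1$ and $\mu(F)\ge200(a+k)$. Then $D$ contains a connected frame with at most $144(a+k)$ vertices which meets $F$ exactly in $E$, and in which the vertices of $E$ are initial.
\end{lemma}
\begin{proof}
Let $s$ be a terminal vertex of a frame. A {\bf socket} at $s$ is a triple $(x,y,z)$ of distinct out-neighbours of $s$, not in the frame, such that $x$ dominates $y$ and $z$. Its {\bf tip} is $x$. By Lemma~\ref{lem:turan}, any set of more than $4a$ out-neighbours of $s$ outside the frame contains a socket. A socket can be used in two ways:
\begin{itemize}
\item add the arc $sx$, so that $x$ becomes a terminal vertex in the block of $s$;
\item add the arc $sy$, the new path $xz$ and the switch $\{sy,xz\}$, so that $x$ becomes an initial vertex, and $y,z$ become terminal vertices, in the block of $s$.
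\end{itemize}
Sockets at initial vertices are defined symmetrically. Their tips can likewise be made initial or terminal at will.

Start from the one-vertex path $v$ and use the second way twice. This gives a connected frame with $7$ vertices and three terminal vertices, in which $v$ is initial. Together with disjoint sockets at the three terminal vertices, it forms a {\bf forward fork} at $v$. A fork has $16$ vertices. A {\bf backward fork} at $v$, in which $v$ is terminal, is defined symmetrically.

We maintain a frame and a collection of disjoint sockets at distinct ends of its paths, whose tips form a union of three independent sets. At the start the frame consists of the $k$ vertices of $E$ and there are no sockets. A vertex is {\bf free} if it is not in $F$ and has not been taken so far. Two kinds of steps are allowed.
\begin{itemize}
\item[(A)] Add, with its sockets, a fork on free vertices none of whose tips is adjacent to a current tip.
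\item[(B)] Unite two blocks, taking at most $32$ free vertices, losing at most two current sockets and adding no socket.
\end{itemize}
Both steps preserve the condition on the tips. After $i$ steps (A) and $j$ steps (B) we have $j<k+i$. The number of tips is at least $3i-2j$ and at most $3a$. Hence $i\le3a+2k$ and $j\le 3a+3k$, and at most $144a+128k$ vertices outside $F$ have been taken. By Lemma~\ref{lem:mu}, the free vertices induce a strong digraph, and every vertex of $D$ has more than $4a+48$ free out-neighbours and more than $4a+48$ free in-neighbours. So at each free vertex $v$ there are forks of both kinds on free vertices which avoid any $32$ given vertices other than $v$.

It remains to show that a step is possible whenever there are at least two blocks. Suppose that none is. Say that a fork on free vertices {\bf meets} a block if one of its tips is adjacent to a tip of that block. As (A) is impossible, every such fork meets a block. It can then be attached to this block, using the two sockets and the arc between their tips. The vertex at which the fork is built remains initial or terminal as before.

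Consider a backward fork at $v$ and a forward fork at $v'$. Assume that they are disjoint and $vv'$ is an arc, or that $v=v'$ is their only common vertex. If they met different blocks, we could attach them and join them, which is a step (B). So they meet the same block and no other. Any two forward forks at $v$ can be compared in this way with one backward fork, and symmetrically. Hence all forks at $v$ meet a single block $c(v)$. Moreover $c(v)=c(v')$ for each arc $vv'$ between free vertices, so $c$ is constant.

Now take a terminal vertex $s$ in a different block and a free out-neighbour $v$ of $s$. Attach a forward fork at $v$ to $c(v)$ and add the arc $sv$, discarding the socket at $s$ if there is one. This is a step (B), a contradiction.

We never add an arc entering $E$. Discarding the unused sockets at the end gives the required frame.
\end{proof}

\section{Reservoirs}\label{sec:res}

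Let $H$ be a digraph, let $F\subseteq V(H)$, and let $\mathcal P$ be a path partition of $\induce{H}{F}$ with set of initial vertices $T$. Suppose that each path has an integer {\bf level}, which is also the level of its vertices. Suppose also that each $v\in F\setminus T$ has a {\bf parent}, which is a vertex of $F$ of higher level dominated by the predecessor $v^-$ of $v$ on its path. Following parents from any $v\in F$ we reach a vertex $\varphi(v)\in T$. We call $F$, with this structure, a {\bf reservoir} of $H$ if
\begin{equation}\label{eq:hall}
|\varphi(N^+(I)\cap F)|\ge|I|\qquad\text{for every independent set $I$ of $H-F$.}
\end{equation}
Its {\bf width} is $|\mathcal P|$.

\begin{lemma}\label{lem:rotate}
Choose a vertex $v_t\in\varphi^{-1}(t)$ for each $t\in T$. Then $\induce{H}{F}$ has a path partition whose initial vertices are the $v_t$ and whose terminal vertices are those of $\mathcal P$.
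\end{lemma}
\begin{proof}
Let $v_t=x_0,x_1,\dots,x_i=t$ be the chain of parents from $v_t$. For each $j<i$ replace the arc $x_j^-x_j$ by $x_j^-x_{j+1}$. The chains for distinct $t$ are disjoint. All out-degrees are preserved, and in each chain the vertex of in-degree zero is now $v_t$. The new arcs increase the level and the old ones preserve it, so no cycle is created.
\end{proof}

\begin{proposition}\label{prop:finish}
Let $\alpha(D)\le a$ and let $M$ be a linear forest in $D$ with at most $r$ arcs. If $D-V(M)$ has a reservoir $F$ of width $k\ge1$ with $\mu(F)\ge500(a+k+r)$, then $D$ has a hamiltonian cycle containing $M$.
\end{proposition}
\begin{proof}
Let $F'=F\cup V(M)$. Let $T'$ and $E$ be the sets of initial and terminal vertices of the paths of $\mathcal P$ and $M$, so that $|T'|=|E|\le k+r$. Apply Lemma~\ref{lem:frame} to $E\subseteq F'$. Let $\ell\le144(a+k+r)$ be the number of paths of the resulting frame, and let $U$ be the set of vertices in neither $F'$ nor the frame. Then $\mu(V(D)\setminus U)>\ell+1$. By Lemma~\ref{lem:mu}, $\induce{D}{U}$ is $(\ell+1)$-strong, and every vertex has at least $\ell+1$ out-neighbours and at least $\ell+1$ in-neighbours in $U$.

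We form a digraph $H$ by adding two sets of $\ell$ new vertices to $\induce{D}{U}$.
\begin{itemize}
\item The {\bf sources} are copies of the terminal vertices of the frame. Each keeps its arcs to $U$.
\item The {\bf sinks} are copies of the vertices of $T'$ and of the initial vertices of the frame that are not in $E$. Each keeps its arcs from $U$. In addition, for $t\in T$, the copy of $t$ is dominated by each vertex of $U$ with an out-neighbour in $\varphi^{-1}(t)$.
\end{itemize}
By~\eqref{eq:hall}, an independent set $I\subseteq U$ has at least $|I|$ out-neighbours among the sinks. This gives condition (i) of Lemma~\ref{lem:link}. For condition (ii), let $h$ be a vertex of $U$ or a sink. Choose distinct out-neighbours of the sources in $U\setminus\{h\}$, and $\ell$ in-neighbours of $h$ in $U$. Menger's theorem links these two sets by disjoint paths in $\induce{D}{U\setminus\{h\}}$.

So $H$ is partitioned into $\ell$ paths from the sources to the sinks. For $t\in T$, the arc entering the copy of $t$ corresponds to an arc of $D$ entering some $v_t\in\varphi^{-1}(t)$. Take the arcs of $D$ corresponding to these $\ell$ paths, the path partition of $\induce{D}{F}$ given by Lemma~\ref{lem:rotate}, the arcs of $M$, and the frame. Together they form a cycle factor of $D$.

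The paths covering $F'$ end in $E$, and the paths covering $U$ start at terminal vertices of the frame. Hence every cycle contains a path of the frame, and Lemma~\ref{lem:merge} applies.
\end{proof}

\section{Deleting a random set of vertices}\label{sec:random}

Given $p:Y\to[0,1]$, a {\bf $p$-random set} contains each $v\in Y$ independently with probability $p(v)$. In the next lemma the expected size of the random set may be far larger than the connectivity. From now on $m_0$ is a sufficiently large absolute constant.

\begin{lemma}\label{lem:random}
Let $\kappa=\kappa(D)\ge a\ge\alpha(D)$, let $m\ge m_0$, and let $F,Y\subseteq V(D)$, where $\alpha(\induce{D}{Y})\le b$ and $1\le b\le a$. Let $p:Y\to[0,1/m]$ satisfy $p(Y)\le bm^6$, and let $S$ be $p$-random. Put
\[
\lambda=\lceil300(b+\kappa/\ln m)\rceil .
\]
Then with probability at least $3/4$ we have $|F\cup S|>am^7$ or $\mu(F\cup S)\ge\mu(F)-\lambda$.
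\end{lemma}
\begin{proof}
Let $s=\kappa+am^7$. By Lemma~\ref{lem:anchor}, fix sets $R^+$ and $R^-$, each of size at most $2a(s+1)$, which meet all non-empty sets with at most $s$ out-neighbours and at most $s$ in-neighbours, respectively.

Consider an outcome for which the conclusion fails. There is a separation $(W,Z,X)$ with
\begin{equation}\label{eq:bad}
|Z\setminus(F\cup S)|<\mu(F)-\lambda,
\end{equation}
and $|Z|\le s$. Choose $w\in R^+\cap W$ and $x\in R^-\cap X$. Put $W_0=\{w\}$, $X_0=\{x\}$ and $U=Y\setminus(F\cup N^+[w]\cup N^-[x])$.

We now query vertices one at a time. Suppose that $p(U)>0$. By Lemma~\ref{lem:turan}, the vertices $v\in U$ with $p(N^+[v]\cap U)\le p(U)/(5b)$ have total weight at most $2p(U)/5$, and the same holds for $N^-[v]$. So for some $v\in U$ both neighbourhoods have weight more than $p(U)/(5b)$ in $U$. Query the first such $v$ in a fixed ordering of $V(D)$. There are four possible answers.
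\begin{itemize}
\item If $v\in W$, add $v$ to $W_0$ and remove $N^+[v]$ from $U$.
\item If $v\in X$, add $v$ to $X_0$ and remove $N^-[v]$ from $U$.
\item If $v\in Z\setminus S$, remove $v$ from $U$.
\item If $v\in Z\cap S$, remove $v$ from $U$.
\end{itemize}
Stop as soon as $p(U)\le b/m$ or the last answer has occurred $\lambda$ times. The {\bf record} consists of $w$, $x$ and the sequence of answers. It determines the queried vertices and the sets $W_0,X_0,U$.

Each of the first two answers multiplies $p(U)$ by at most $1-1/(5b)$, so together they occur at most $35b\ln m+1$ times. The third occurs fewer than $\kappa$ times, by~\eqref{eq:bad}. Since $2a(s+1)\le6\kappa^2m^7$, the number of possible records is at most
\[
(6\kappa^2m^7)^2\,4^{35b\ln m+\kappa+\lambda+2}\le\exp(64b\ln m+6\kappa+2\lambda).
\]

\begin{claim}\label{cl:record}
Each record can occur only on an event of probability at most $m^{-\lambda/2}$.
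\end{claim}
\begin{subproof}
If the last answer occurs $\lambda$ times, then $\lambda$ specified vertices belong to $S$. This has probability at most $m^{-\lambda}$. So assume that $p(U)\le b/m$ at the end.

The sets $W_0$ and $X_0$ are disjoint and no arc goes from $W_0$ to $X_0$. By Menger's theorem and the definition of $\mu$, there are $\mu(F)$ disjoint paths from $N^+(W_0)$ to $N^-(X_0)$ in $D-(F\cup W_0\cup X_0)$. Fix such paths, depending only on the record, each of which meets $N^+(W_0)$ only in its first vertex and $N^-(X_0)$ only in its last.

Each of these paths starts in $W\cup Z$ and ends in $X\cup Z$, so it meets $Z\setminus F$. By~\eqref{eq:bad}, at least $\lambda$ of them meet $S$.

On the other hand, a vertex of $Y$ on one of the paths is an end of it, or was queried and found to be in $Z$, or is still in $U$. Such vertices have total weight at most $q=(3\kappa+\lambda+b)/m$. The probability that at least $\lambda$ of them are in $S$ is at most $(eq/\lambda)^\lambda$. As $\kappa\le\lambda\ln m/300$ and $b\le\lambda$, we have $eq/\lambda\le m^{-1/2}$.
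\end{subproof}

Finally, $\frac14\lambda\ln m\ge75b\ln m+75\kappa$ and $\frac14\lambda\ln m\ge2\lambda+2$. Summing over all records, the conclusion fails with probability at most $e^{-2}<1/4$.
\end{proof}

\section{Constructing reservoirs}\label{sec:construct}

We first dispose of the forbidden arcs in Theorems~\ref{thm:main} and~\ref{thm:theta}. Let $u$ be the tail of an arc of $M'$ but of no arc of $M$. Add to $M$ an arc $uv$, where $v$ is incident with no arc of the current $M\cup M'$. This is possible because all out-degrees exceed $3r$. Doing so for every such $u$ gives a linear forest with at most $r$ arcs, and any hamiltonian cycle containing it avoids $M'$. Hence we may assume that $M'=\emptyset$.

\subsection{Digraphs covered by few semicomplete subdigraphs}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Write $\theta=\theta(D)\ge\alpha(D)$ and $\kappa=\kappa(D)$. Partition $V(D)\setminus V(M)$ into at most $\theta$ parts, each inducing a semicomplete digraph.

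Consider a part, inducing $H$, and let $q_1$ be a vertex of minimum out-degree $\delta$ in $H$. If $\delta<m_0^2$, declare the vertices of $N_H^+[q_1]$ {\bf special}. All other vertices of $H$ dominate $q_1$.

Suppose now that $\delta\ge m_0^2$. By Lemma~\ref{lem:turan} there is $q_2\in N_H^+(q_1)$ such that $B=N_H^+(q_1)\setminus N_H^-[q_2]$ has at most $\delta/2$ vertices. Declare $q_1$ and $q_2$ special. Every vertex of $H$ outside $B\cup\{q_1,q_2\}$ dominates $q_1$ or $q_2$.

For each $y\in B$ choose $\delta$ out-neighbours in $H$ and discard those in $B\cup\{q_1,q_2\}$. At most $\delta^2$ vertices remain in total. Sample each of them independently with probability $\delta^{-1/2}$. Declare $y\in B$ special if it has no sampled out-neighbour in $H$. This happens with probability at most $\exp(-(\delta/2-2)\delta^{-1/2})\le1/\delta$, so the expected number of special vertices in $B$ is at most $1/2$.

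For $j\ge0$ let $m_j=m_0^{2^j}$, and let $b_j$ be the number of parts with $m_j^2\le\delta<m_j^4$. We take the samples in rounds, by increasing $j$, skipping the rounds with $b_j=0$. In round $j$ the probabilities are at most $1/m_j$ and sum to at most $b_jm_j^6$. By Markov's inequality and Lemma~\ref{lem:random} with $a=\theta$ and $b=b_j$, there is an outcome of round $j$ in which
\begin{itemize}
\item at most $4b_jm_j^6$ vertices are sampled, so that at most $\theta m_j^7$ have been sampled so far;
\item at most $2b_j$ vertices of the sets $B$ become special;
\item the value of $\mu$ on the set of all sampled vertices drops by at most $301b_j+300\kappa/\ln m_j$.
\end{itemize}
Let $F$ consist of all sampled and special vertices. There are $O(\theta)$ special vertices, and $\sum_j300/\ln m_j\le1/4$. Therefore $\mu(F)\ge3\kappa/4-O(\theta)$.

Make each special vertex a path of level $2$. In each part, split the sampled vertices into a set dominating $q_1$ and a set dominating $q_2$. By Lemma~\ref{lem:GM}, each of these sets, if non-empty, is covered by one path. Give this path level $1$, and let the corresponding $q_i$ be the parent of its non-initial vertices.

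Every vertex outside $F\cup V(M)$ has an out-neighbour in $F$ in its own part, and $\varphi$ preserves the parts. An independent set meets each part at most once, so~\eqref{eq:hall} holds. Thus $F$ is a reservoir of $D-V(M)$ of width $O(\theta)$, and Proposition~\ref{prop:finish} applies when $C$ is large enough.
\end{proof}

\subsection{Arbitrary digraphs}

We need three lemmas. The first gives a fractional form of~\eqref{eq:hall}, with small weights and few exceptions.

\begin{lemma}\label{lem:lp}
Let $\alpha(H)\le a$ and $0<\eta\le1$. There are a function $w:V(H)\to[0,\eta]$ with $w(V(H))\le10a$ and a set $E$ of at most $20a/\eta$ vertices such that $w(N^+(I))\ge|I|/2$ for every independent set $I$ of $H-E$.
\end{lemma}
\begin{proof}
Consider the linear program which minimizes $w(V(H))+\eta z(V(H))$ subject to $0\le w\le\eta$, $z\ge0$ and
\[
w(N^+(I))+z(I)\ge|I|\qquad\text{for all non-empty independent sets }I.
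\]
It suffices to show that its value is at most $10a$, since we can then take $E=\{v:z(v)\ge1/2\}$.

The dual program has variables $y_I,u_v\ge0$. Write $g(v)=\sum_{I\ni v}y_I$ and $f(v)=\sum_{I:\,v\in N^+(I)}y_I$. The dual maximizes $\sum_v(g(v)-\eta u_v)$ subject to $g(v)\le\eta$ and $f(v)\le1+u_v$. A vertex with $f(v)\ge2$ contributes at most $0$. So the dual objective is at most $\sum_{v:\,f(v)<2}g(v)$.

Select each $I$ independently with probability $y_I/4$. Keep a vertex if it lies in some selected set $I$, and lies in $N^+(I')$ for no selected set $I'$. The kept vertices are independent. The two conditions concern disjoint families of sets, so a vertex with $f(v)<2$ is kept with probability at least
\[
(1-e^{-g(v)/4})(1-f(v)/4)\ge g(v)/10.
\]
Hence the dual objective is at most $10a$.
\end{proof}

The second lemma rounds the weights. In it, $\Gamma(X)$ denotes the set of all vertices of $H$ having an in-neighbour in $X$.

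\begin{lemma}\label{lem:sample}
Let $H$ have at most $at$ vertices, where $t\ge2$. Let $m\ge256\ln t$ and $w:V(H)\to[1/t,1/m]$, and let $S$ be $mw$-random. With probability at least $3/4$ there is a set $G$ of at most $a$ vertices such that
\[
\frac{|\Gamma(X)\cap S|}{m}+w(\Gamma(X)\cap G)\ge\frac{w(\Gamma(X))}2-\frac{|X|}8\qquad\text{for all }X\subseteq V(H).
\]
\end{lemma}
\begin{proof}
Call $X$ {\bf poor} if $|\Gamma(X)\cap S|/m\le w(\Gamma(X))/2-|X|/8$. The empty set is poor. Let $X_0$ be a maximal poor set and let $G=\Gamma(X_0)$.

The required inequality is clear if $X\subseteq X_0$. Otherwise $X_0\cup X$ is not poor. Subtracting the inequality for $X_0$ gives
\[
|(\Gamma(X)\setminus G)\cap S|/m\ge w(\Gamma(X)\setminus G)/2-|X|/8,
\]
and the required inequality follows.

Put $x=a/t$. If $|G|>a$, then $X_0$ is a non-empty poor set with $w(\Gamma(X_0))\ge x$. A poor set $X$ satisfies $w(\Gamma(X))\ge|X|/4$. So, by Chernoff's bound, a fixed set $X$ with $w(\Gamma(X))\ge x$ is poor with probability at most
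\[
e^{-mx/16}e^{-m|X|/64}\le e^{-2x}t^{-4|X|}.
\]
The sum over all non-empty $X$ is at most $e^{-2x}(e^{x/t^2}-1)\le t^{-2}xe^{-x}<1/4$.
\end{proof}

An {\bf in-star} is a set of vertices with a distinguished {\bf centre} dominated by all the others.

\begin{lemma}\label{lem:star}
Let $q$ be a positive integer. The vertex set of a digraph of order $N$ and independence number at most $a$ can be partitioned into at most $N/q+2a\ln q+3a$ in-stars, each with at most $q$ vertices.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:turan}, any $N'$ vertices contain an in-star with $\lceil N'/(2a)\rceil$ vertices. Remove in-stars with exactly $q$ vertices as long as at least $2aq$ vertices remain. After that, each in-star removes at least a fraction $1/(2a)$ of the remaining vertices. After at most $\lceil2a\ln q\rceil$ further steps at most $2a$ vertices remain, and we take them singly.
\end{proof}

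\begin{proposition}\label{prop:order}
There is a constant $C_1$ with the following property. If $D$ has order $n$, $\alpha(D)\le a$ and $\kappa(D)\ge C_1(a\log^*n+r)$, then every linear forest $M$ of $D$ with at most $r$ arcs lies in a hamiltonian cycle.
\end{proposition}
\begin{proof}
Write $\kappa=\kappa(D)$. By Proposition~\ref{prop:finish}, it suffices to find a reservoir $F$ of $D-V(M)$ of width $O(a\log^*n)$ with $\mu(F)\ge3\kappa/4-O(a\log^*n)$.

\medskip\noindent{\bf The scales.}
Let $t_0$ be a constant which is large compared with $m_0$, and let $t_1=n/a$. Taking $C_1\ge t_0$ we have $t_1>t_0$. As long as $t_j>t_0$, let $m_j$ be the least power of $2$ which is at least $256\ln t_j$, and put $t_{j+1}=20m_j^2$. Let $\rho$ be the last index for which $m_j$ is defined. The choice of $t_0$ ensures that
\[
m_0\le m_j\le\sqrt{t_j}\quad(1\le j\le\rho),\qquad \ln m_j\le m_{j+1}\le\sqrt{m_j}\quad(1\le j<\rho),
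\]
and that $t_{j+2}\le\log_2t_j$ for $1\le j<\rho$. Hence $\rho=O(\log^*n)$. Also $m_\rho\le t_{\rho+1}\le t_0$.

Let $Y_1=V(D)\setminus V(M)$. Given $Y_j$ with $|Y_j|\le at_j$ and $j\le\rho$, apply Lemma~\ref{lem:lp} to $\induce{D}{Y_j}$ with $\eta=m_j^{-2}$. Let $Y_{j+1}$ be the exceptional set, so that $|Y_{j+1}|\le at_{j+1}$. Let $w_j$ be the weight function, with all values below $1/t_j$ raised to $1/t_j$. Then $1/t_j\le w_j\le m_j^{-2}$ and $w_j(Y_j)\le11a$.

\medskip\noindent{\bf The set $F$.}
Choose $S_\rho,S_{\rho-1},\dots,S_1$ in this order, where $S_j\subseteq Y_j$ is $m_jw_j$-random. Use Markov's inequality, Lemma~\ref{lem:random} with $b=a$, and Lemma~\ref{lem:sample}. Each fails with probability at most $1/4$, so we can fix $S_j$ with the following properties.
\begin{itemize}
\item[(a)] $|S_j|\le44am_j$, and hence $|S_j\cup\dots\cup S_\rho|\le am_j^7$.
\item[(b)] $\mu(S_j\cup\dots\cup S_\rho)\ge\mu(S_{j+1}\cup\dots\cup S_\rho)-301a-300\kappa/\ln m_j$.
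\item[(c)] There is $G_j\subseteq Y_j$ with $|G_j|\le a$ such that every independent set $I\subseteq Y_j\setminus Y_{j+1}$ satisfies
\[
|N^+(I)\cap S_j|/m_j+w_j(N^+(I)\cap G_j)\ge|I|/8.
\]
\end{itemize}
Let $G=Y_{\rho+1}\cup G_1\cup\dots\cup G_\rho$ and $F=G\cup S_1\cup\dots\cup S_\rho$. Then $|G|\le(t_0+\rho)a$ and $\sum_{j=1}^{\rho}300/\ln m_j\le1/4$. By (b), $\mu(F)\ge3\kappa/4-O(a\rho)$.

For $v\in F$ define
\[
\omega(v)=\sum_{j:\,v\in S_j}\frac1{m_j}+\sum_{j:\,v\in G_j}w_j(v).
\]
Then $\omega(v)\le4/m_\rho\le1/8$. An independent set $I\subseteq Y_1\setminus F$ is the disjoint union of the sets $I\cap(Y_j\setminus Y_{j+1})$, $1\le j\le\rho$. Summing (c) over these sets gives
\begin{equation}\label{eq:omega}
\omega(N^+(I)\cap F)\ge|I|/8.
\end{equation}

\medskip\noindent{\bf The paths and the parents.}
The sets $S'_j=S_j\setminus(G\cup S_{j+1}\cup\dots\cup S_\rho)$ partition $F\setminus G$, and $\omega(v)\le2/m_j$ for $v\in S'_j$.

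Let $B_1=S'_1$. For $j=1,\dots,\rho-1$, use Lemma~\ref{lem:star} to partition $B_j$ into in-stars with at most $m_j/m_{j+1}$ vertices each. Let $L_j$ be the set of their centres, and put $B_{j+1}=L_j\cup S'_{j+1}$. By Lemma~\ref{lem:GM}, $B_j\setminus L_j$ can be partitioned into at most $a$ paths; give them level $j$. If $v$ is a non-initial vertex of such a path, let its parent be the centre of the in-star of $B_j$ containing $v^-$. Finally, make each vertex of $B_\rho\cup G$ a path of level $\rho$.

These paths partition $F$. The parent of a vertex of level $j$ lies in $B_{j+1}$, so it has higher level. By Lemma~\ref{lem:star}, (a) and $\ln m_j\le m_{j+1}$,
\[
\frac{|B_{j+1}|}{m_{j+1}}\le\frac{|B_j|}{m_j}+50a.
\]
Hence $|B_\rho|\le50a\rho m_\rho=O(a\rho)$, and the total number of paths is $O(a\rho)$.

\begin{claim}\label{cl:fibre}
For every initial vertex $t$ we have $\omega(\varphi^{-1}(t))\le1/8$.
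\end{claim}
\begin{subproof}
A vertex of $G$ has no children, so we may assume that $t\notin G$. For $v\in B_j$, let $\omega_j(v)$ be the total $\omega$-weight of $v$, its children of level less than $j$, and all their descendants. We show by induction on $j$ that $\omega_j(v)\le2/m_j$.

If $v\in S'_j$, then $v$ has no such children and the bound holds. Let $v\in L_{j-1}$. Then $\omega_j(v)$ is the sum of $\omega_{j-1}(v)$ and the values $\omega_{j-1}(u)$, where $u$ ranges over the children of $v$ of level $j-1$. The predecessors of these children are distinct vertices, other than $v$, of the in-star centred at $v$. So the sum has at most $m_{j-1}/m_j$ terms, each at most $2/m_{j-1}$.

If $t$ has level $j$, it follows that $\omega(\varphi^{-1}(t))=\omega_j(t)\le2/m_j\le1/8$.
\end{subproof}

Together,~\eqref{eq:omega} and Claim~\ref{cl:fibre} give~\eqref{eq:hall}. Thus $F$ is the required reservoir.
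\end{proof}

\section{Removing the dependence on the order}\label{sec:order}

To obtain Theorem~\ref{thm:main} from Proposition~\ref{prop:order}, we move vertices onto a few paths until every remaining vertex is needed for the connectivity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that we may assume $M'=\emptyset$. Write $a=\alpha(D)$, $\alpha_1=\alpha_1(D)$ and $s=\kappa(D)-2r$.

We maintain a set $K$ such that $\induce{D}{K}$ is $s$-strong, and a path partition $\mathcal Q$ of $D-K$. At the start $K=V(D)\setminus V(M)$, and $\mathcal Q$ consists of the paths of $M$, which we call {\bf marked}. Each path of $\mathcal Q$ has an initial and a terminal {\bf end}. The {\bf contacts} of an initial end are its in-neighbours in $K$, and those of a terminal end are its out-neighbours in $K$. The ends are ordered by age, ties being broken arbitrarily.

As long as some $v\in K$ is such that $\induce{D}{K\setminus\{v\}}$ is $s$-strong, remove $v$ from $K$ and proceed as follows.
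\begin{itemize}
\item If $v$ was a contact of some end, extend the path at the oldest such end by $v$. That end disappears and $v$ becomes a new end.
\item Otherwise add $v$ as an unmarked path with two new ends. If there are now $a+1$ unmarked paths, replace them by $a$ paths using Lemma~\ref{lem:GM}. The surviving ends keep their age.
\end{itemize}
There are never more than $2(a+r+1)$ ends, and each end has at least $s$ contacts when it is created. An end that survives a step loses a contact in it only if an older end disappears. So each end always has at least $s-2(a+r+1)\ge2(a+r)$ contacts.

\begin{claim}\label{cl:core}
When the process stops, $|K|\le8a^2(s+1)^3\alpha_1$.
\end{claim}
\begin{subproof}
We may assume that $|K|>s+1$. Then every $v\in K$ lies in the set $Z$ of some separation $(W,Z,X)$ of $\induce{D}{K}$ with $|Z|\le s$.

Apply Lemma~\ref{lem:anchor} to $\induce{D}{K}$ in both directions. This gives sets $R^+$ and $R^-$, each of size at most $2a(s+1)$, such that $R^+$ meets $W$ and $R^-$ meets $X$ for each of these separations. For every pair of distinct vertices $w\in R^+$ and $x\in R^-$ such that $wx$ is not an arc, fix $s$ internally disjoint $(w,x)$-paths in $\induce{D}{K}$ of minimum total length. If $w\in W$ and $x\in X$, these paths cover $Z$. So all the fixed paths together cover $K$.

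On each of these paths, no vertex dominates a later vertex other than its successor. The vertices in odd positions therefore induce an acyclic digraph, and the path has at most $2\alpha_1$ vertices. The bound follows.
\end{subproof}

For each path $Q\in\mathcal Q$ choose a contact $u_Q$ of its initial end and a contact $v_Q$ of its terminal end, all these vertices being distinct. Let $D'$ be obtained from $\induce{D}{K}$ by adding those arcs $u_Qv_Q$ which are missing. Then $D'$ is $s$-strong, $\alpha(D')\le a$, and the arcs $u_Qv_Q$ form a linear forest with at most $a+r$ arcs.

Since $a\le\alpha_1$, Claim~\ref{cl:core} gives $|K|\le64\alpha_1^6(s/a)^3$. Hence
\[
\log^*|K|\le\log^*\alpha_1+\log^*(s/a)+O(1).
\]
As $\log^*x=o(x)$, for $C$ large enough we have $s\ge C_1(a\log^*|K|+a+r)$. By Proposition~\ref{prop:order} (or trivially, if $D'$ is complete), $D'$ has a hamiltonian cycle containing all the arcs $u_Qv_Q$. Replacing each of them by the path $u_QQv_Q$ gives a hamiltonian cycle of $D$. Marked paths were only ever extended, so this cycle contains $M$.
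\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} Ai, Hao and Shi. A linear refinement of Jackson's Chv\'atal--Erd\H{o}s condition for Hamilton cycles in digraphs. arXiv:2612.24900, 2026.

\bibitem{AS} J.~Ai and Y.~Shi. A quadratic refinement of Jackson's Chv\'atal--Erd\H{o}s condition for Hamilton cycles in digraphs. arXiv:2606.08401, 2026.

\bibitem{BJG} J.~Bang-Jensen and G.~Gutin. {\em Digraphs: Theory, Algorithms and Applications}. Springer, 2nd edition, 2009.

\bibitem{BHY} J.~Bang-Jensen, F.~Havet and A.~Yeo. Spanning eulerian subdigraphs in semicomplete digraphs. arXiv:1905.11019, 2019.

\bibitem{Bessy} S.~Bessy. Paths partition with prescribed beginnings in digraphs: a Chv\'atal--Erd\H{o}s condition approach. {\em Discrete Math.}, 308:4108--4115, 2008.

\bibitem{Camion} P.~Camion. Chemins et circuits hamiltoniens des graphes complets. {\em C. R. Acad. Sci. Paris}, 249:2151--2152, 1959.

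\bibitem{CL} N.~Chen and J.~Lin. A sharp arc-connectivity condition for spanning closed trails. arXiv:2612.35040, 2026.

\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s. A note on Hamiltonian circuits. {\em Discrete Math.}, 2:111--113, 1972.

\bibitem{DM} P.~Duchet and H.~Meyniel. On Hadwiger's number and the stability number. {\em Ann. Discrete Math.}, 13:71--74, 1982.

\bibitem{FT} P.~Fraisse and C.~Thomassen. Hamiltonian dicycles avoiding prescribed arcs in tournaments. {\em Graphs Combin.}, 3:239--250, 1987.

\bibitem{GM} T.~Gallai and A.~N.~Milgram. Verallgemeinerung eines graphentheoretischen Satzes von R\'edei. {\em Acta Sci. Math. (Szeged)}, 21:181--186, 1960.

\bibitem{Jackson} B.~Jackson. A Chv\'atal--Erd\H{o}s condition for Hamilton cycles in digraphs. {\em J. Combin. Theory Ser. B}, 43:245--252, 1987.

\bibitem{JO} B.~Jackson and O.~Ordaz. Chv\'atal--Erd\H{o}s conditions for paths and cycles in graphs and digraphs. A survey. {\em Discrete Math.}, 84:241--254, 1990.

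\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston. On the number of graphs without 4-cycles. {\em Discrete Math.}, 41:167--172, 1982.

\bibitem{LN} C.~Li and B.~Ning. A near-linear Chv\'atal--Erd\H{o}s condition for Hamilton cycles in digraphs. arXiv:2610.10292, 2026.

\bibitem{Lovasz} L.~Lov\'asz. Normal hypergraphs and the perfect graph conjecture. {\em Discrete Math.}, 2:253--267, 1972.

\bibitem{Pok} A.~Pokrovskiy. Edge disjoint Hamiltonian cycles in highly connected tournaments. {\em Int. Math. Res. Not.}, 2017(2):429--467, 2017.

\bibitem{Posa} L.~P\'osa. Hamiltonian circuits in random graphs. {\em Discrete Math.}, 14:359--364, 1976.

\bibitem{Thomassen} C.~Thomassen. Hamiltonian-connected tournaments. {\em J. Combin. Theory Ser. B}, 28:142--163, 1980.

\bibitem{ZG} J.~Zhou and Y.~Gao. Arc-disjoint Hamilton cycles and $k$-linkedness in digraphs of bounded independence number. arXiv:2612.29004, 2026.

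\end{thebibliography}

\end{document}
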